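\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand\RR{{\mathbb R}}
\newcommand\CC{{\mathbb C}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\EE{{\mathbb E}}
\newcommand\PP{{\mathbb P}}
\newcommand\HH{{\mathcal H}}
\newcommand\NN{{\mathcal N}}
\newcommand\eps{\varepsilon}
\newcommand\lmax{\lambda_{\max}}
\newcommand\msc{\mu_{\rm sc}}
\newcommand\ip[2]{\langle #1,#2\rangle}
\newcommand\nsc[1]{\|#1\|_{\rm sc}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diag}{diag}

\title{Lower deviations for structured Gaussian matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
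We prove that the cubic left-tail inequality of Ledoux and Rider for the largest eigenvalue holds for every isotropic Gaussian matrix, whatever its covariance. For independent entries we obtain a finer exponent, expressed through the random walk that the variances generate, together with a matching lower bound under translation invariance. This determines the order of the left tail of random band matrices in every dimension $D$. The Tracy-Widom exponent $3$ crosses over to $3-D/4$ for $D<4$ and to $2$ for $D>4$.
\end{abstract}

\section{Introduction}

The two tails of a Tracy-Widom law are very different, with logarithms of order $t^{3/2}$ on the right and $|t|^3$ on the left. Ledoux and Rider \cite{LR} showed that this asymmetry is present in every finite dimension. If $X$ is a $d\times d$ GOE or GUE matrix, normalized so that $\EE X^2=I$, their small deviation inequalities state that for $0<\eps\le1$
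\begin{equation}\label{LRineq}
\PP\big(\lmax(X)\ge 2+\eps\big)\le Ce^{-d\eps^{3/2}/C},\qquad
\PP\big(\lmax(X)\le 2-\eps\big)\le Ce^{-d^2\eps^{3}/C}.
\end{equation}
They also proved that both exponents are of the right order, and treated all $\beta$-Hermite ensembles with $\beta\ge1$.

The first inequality is accessible to the moment method, and it has been carried far beyond the invariant ensembles. Feldheim and Sodin \cite{FS} proved it for Wigner matrices with symmetric subgaussian entries. Brailovskaya and van Handel \cite{BvH} found its counterpart for an arbitrary pattern of variances, and singled out as an open problem the extent to which such nonhomogeneous matrices superconcentrate.

The second inequality concerns a collective event, in which some $d\eps^{3/2}$ eigenvalues are displaced together. It has been approached by Riemann-Hilbert analysis \cite{BDMMZ} and by tools particular to the beta ensembles \cite{LR,BGHK,BBBK}; see also \cite{WZ}. Erd\H{o}s and Xu \cite{EX} transferred it to Wigner matrices in the range where the probability is polynomially small. For structured matrices there is the general bound of \cite{BCSvH}, which has the form of Gaussian concentration. For a band matrix with $n$ nonzero entries per row it gives $e^{-n\eps^2/C}$, once $\eps\ge Cn^{-1/4}(\log d)^{3/4}$. We know of no earlier result that identifies the order of the left tail for a model with spatial structure.

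Throughout, $X$ is a centered Gaussian Hermitian matrix of size $d\ge2$ that is \emph{isotropic}, meaning that $\EE X^2=I$. Following \cite{BBvH}, let
$$
v^2=\sup\big\{\EE|\Tr(XB)|^2:\ \Tr B^*B=1\big\}
$$
be the norm of the covariance matrix of the entries. Then $n=v^{-2}$ acts as an effective dimension. One always has $n\le d$, and $n$ is of order $d$ for the GOE and GUE. Our first result needs no assumption of independence or invariance.

\begin{theorem}\label{Thm-General}
There is a numerical constant $C$ such that, for every isotropic Gaussian matrix and all $Cn^{-2/3}\le\eps\le1$,
$$
\PP\big(\lmax(X)\le 2-\eps\big)\le e^{-dn\eps^3/C}.
$$
\end{theorem}

For the GOE and GUE this is the left tail in (\ref{LRineq}). A direct sum of $d/n$ independent GUE blocks shows that the order of the exponent cannot be improved in terms of $d$ and $n$.

For a particular structure, however, the true exponent need not be cubic. Let $S$ be a symmetric stochastic matrix. We say that $X$ has \emph{profile} $S$ if its entries on and above the diagonal are independent, $\EE|X_{ab}|^2=S_{ab}$, and the off-diagonal entries are all real or all circular complex. Put
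\begin{equation}\label{GH}
p_j=\max_{a,b}\,(S^j)_{ab},\qquad G_k=\sum_{j=1}^kp_j,\qquad H_k=\sum_{j=1}^kj\,p_j .
\end{equation}

\begin{theorem}\label{Thm-Upper}
There is a numerical constant $C$ with the following property. If $X$ has profile $S$, $k=\lceil\eps^{-1/2}\rceil$ and $C(\log d)^{10}G_k\le\eps\le1$, then
$$
\PP\big(\lmax(X)\le 2-\eps\big)\le\exp\Big(-\frac{d\eps^2}{CH_k}\Big).
$$
\end{theorem}

This exponent is the correct one under translation invariance. Suppose that the indices form a finite abelian group and that $S_{ab}=s(a-b)$. Call $s$ \emph{$\kappa$-regular} if $\max s\le\kappa s(0)$ and there is a positive definite probability kernel $K$ on the group with $K\le\kappa s$. Every positive definite $s$ is $1$-regular.

\begin{theorem}\label{Thm-Lower}
Let $s$ be $\kappa$-regular. There is a constant $C=C(\kappa)$ such that, if $k=\lceil\eps^{-1/2}\rceil$ and $C(\log d)^{10}G_k\le\eps\le1/C$, then
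$$
\PP\big(\lmax(X)\le 2-\eps\big)\ge\exp\Big(-\frac{Cd\eps^2}{H_k}\Big).
$$
\end{theorem}

The leading example is the band matrix on the torus $(\ZZ/\ell\ZZ)^D$, where $d=\ell^D$ and $s$ is uniform on $\{-W,\dots,W\}^D$ with $3\le 2W+1\le\ell$. Let $\eps_*=\max(d^{-2/3},W^{-4/5})$ if $D=1$, and $\eps_*=\max(d^{-2/3},W^{-D})$ if $D\ge2$.

\begin{corollary}\label{Cor-Band}
For real or complex Gaussian band matrices and $C(\log d)^{11}\eps_*\le\eps\le1/C$,
$$
-\log\PP\big(\lmax(X)\le2-\eps\big)\ \asymp\ \min\big(d^2\eps^3,\ dW^D\omega_D(\eps)\big),
$$
where
$$
\omega_D(\eps)=\begin{cases}\eps^{3-D/4},&D\le3,\\ \eps^2/\log(1/\eps),&D=4,\\ \eps^2,&D\ge5.\end{cases}
$$
Here $C$ and the constants implicit in $\asymp$ depend only on $D$.
\end{corollary}

In dimensions one, two and three the exponents are therefore $11/4$, $5/2$ and $9/4$. For $D=1$, $\eps_*$ is the scale of the edge statistics found by Sodin \cite{So} (see \cite{LZ} for higher dimensions). Up to logarithms the corollary then covers the whole passage from fluctuations to large deviations. The cubic term is the smaller one for $\eps\le(W/d)^4$, and this window extends beyond $\eps_*$ exactly when $W$ exceeds Sodin's threshold $d^{5/6}$.

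The exponent has a simple meaning. About $d\eps^{3/2}$ eigenvalues lie above $2-\eps$. A smoothed version of their number has variance at most of order $d\eps H_k$, which is an edge form of the Altshuler-Shklovskii formula \cite{AS,EK}. The cost of removing them is the squared mean divided by this variance. For the upper bounds we make this rigorous by choosing a \emph{convex} linear statistic. An inequality of Paouris and Valettas \cite{PV} then turns a variance estimate into a subgaussian lower tail, so that no spectral estimate has to be proved at the tiny probabilities in question. For the lower bound we construct a change of measure that pushes down the whole edge, working on all scales between $1$ and $k$.

We do not identify the constants in the exponents, and the power of $\log d$ is an artifact of the proof. Gaussianity and isotropy are both used in an essential way.

Section 2 sets up a substitute for the tridiagonal models and proves the estimates used afterwards. The upper bounds are in Section 3 and the lower bound is in Section 4. Section 5 treats band matrices.

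\section{Block tridiagonals}

The proofs in \cite{LR} rest on the tridiagonal models of \cite{DE}, which require invariance. For any Gaussian matrix, though, multiplication by $X$ is block tridiagonal with respect to the Hermite decomposition of Gaussian space. This representation was recently used for norm bounds in \cite{BKNPW}. The control of crossing terms by $v$, as in the first part of Lemma \ref{Lem-Cross}, goes back to \cite{Tr,BBvH}, and the use of Chebyshev polynomials at the edge to \cite{FS,So}. What we need in addition is a Hardy inequality that takes account of the mixing of $S$.

Write $X=\sum_ig_iA_i$, with finitely many independent standard Gaussians $g_i$ and Hermitian matrices $A_i$ satisfying $\sum_iA_i^2=I$. We treat two cases together.
\begin{itemize}
\item[(G)] The $A_i$ are arbitrary. We then set $p_j=v^2$ for all $j$, and $V_i=v^2I$.
\item[(S)] Each index $i$ is attached to a pair $\{a,c\}$, possibly with $a=c$. The matrix $A_i$ vanishes outside the entries $(a,c)$ and $(c,a)$, and $\sum_i|(A_i)_{ac}|^2=S_{ac}$. We write $c\in i$ if $c$ belongs to the pair of $i$, and set $V_i=\diag(\sum_{c\in i}S_{ac})_a$.
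\end{itemize}
A matrix with profile $S$ falls under (S). In that case the map $\Phi(Q)=\sum_iA_iQA_i$ sends $\diag(q)$ to $\diag(Sq)$, and $p_j\ge1/d$. In both cases we define $G_k$ and $H_k$ by (\ref{GH}). The sequence $p_j$ is nonincreasing, so for $m\ge k$
\begin{equation}\label{doubling}
G_m\le (m/k)G_k,\qquad H_m\le3(m/k)^2H_k,\qquad G_k\le H_k\le kG_k.
\end{equation}

Let $\HH$ be the space of square integrable $\CC^d$-valued functions of $(g_i)$, with $\ip{w}{u}=\EE\,w^*u$. \emph{Level} $l$ is the span of the Hermite polynomials of total degree $l$. We write $u_l$ for the component of $u$ at level $l$, and $\HH_m$ for the sum of the levels up to $m$. With $\partial_i=\partial/\partial g_i$ and $\partial_i^*=g_i-\partial_i$, we have $\partial_i\partial_j^*=\partial_j^*\partial_i+\delta_{ij}$, and $\sum_i\|\partial_iu\|^2=l\|u\|^2$ at level $l$. Multiplication by $X$ splits as
$$
X=T+T^*,\qquad T=\sum_iA_i\partial_i,
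$$
where $T$ lowers the level by one and $T^*$ raises it by one. Errors will be measured in the seminorm
$$
|u|_V^2=\sum_i\ip{\partial_iu}{V_i\,\partial_iu}.
$$
Distinct levels are orthogonal for this seminorm, and $|u|_V^2\le2p_1l\|u\|^2$ at level $l$.

\begin{lemma}\label{Lem-Cross}
We have $TT^*=1+R$, where $R$ preserves levels and $|\ip{w}{Ru}|\le|u|_V|w|_V$.

In case {\rm(S)}, let $\tilde X=\sum_ig_i\tilde A_i$ be a second series with the same $S$ and the same attachments, and let $Q_i$ be diagonal matrices. Then
\begin{equation}\label{cross}
\Big|\sum_{i,j}\ip{\partial_jw}{\tilde A_iQ_iA_j\partial_iu}\Big|\le\max_i\|Q_i\|\;|u|_V|w|_V .
\end{equation}
Consequently, for diagonal $Q$, we have $\tilde TQT^*=\sum_i\tilde A_iQA_i+R_Q$, where $R_Q$ preserves levels and $|\ip{w}{R_Qu}|\le\|Q\|\,|u|_V|w|_V$.
\end{lemma}

\begin{proof}
By the commutation relation, $R_Q=\sum_{i,j}\tilde A_iQA_j\partial_j^*\partial_i$, and $R$ is the case $Q=I$, $\tilde A=A$. Put $x_i=\partial_iu$ and $y_j=\partial_jw$. We bound the sums pointwise; the Cauchy-Schwarz inequality for $\EE$ then finishes the proof.

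In case (G), let $\xi_b=\sum_ix_{ib}A_i$ and $\eta_a=\sum_j\bar y_{ja}A_j$. Then $\sum_{i,j}y_j^*A_iA_jx_i=\sum_{a,b}(\xi_b\eta_a)_{ab}$. Its modulus is at most
$$
\Big(\sum_b\|\xi_b\|_{\rm HS}^2\Big)^{1/2}\Big(\sum_a\|\eta_a\|_{\rm HS}^2\Big)^{1/2}\le v^2\Big(\sum_i|x_i|^2\Big)^{1/2}\Big(\sum_j|y_j|^2\Big)^{1/2}.
$$

In case (S), the sum runs over triples $(c,i,j)$ with $c\in i$ and $c\in j$. If $i$ is attached to $\{a,c\}$ and $j$ to $\{b,c\}$, the corresponding term has modulus at most
$$
\|Q_i\|\cdot|y_{ja}(\tilde A_i)_{ac}|\cdot|x_{ib}(A_j)_{cb}|.
$$
The squares of the middle factor sum to $\sum_j\sum_{c\in j}\sum_aS_{ac}|y_{ja}|^2=\sum_jy_j^*V_jy_j$. The last factor is treated in the same way, and (\ref{cross}) follows from Cauchy-Schwarz.
\end{proof}

Call an integer $m\ge1$ \emph{admissible} if
$$
\delta:=m^2G_m\le\delta_0,
$$
where $\delta_0$ is a sufficiently small numerical constant. Below, $C$ and the constants implicit in $\lesssim$ and $O(\cdot)$ are numerical and do not depend on $\delta_0$. For the rest of this section $m$ is admissible. In case (S) we also put
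$$
Q^a=\diag(S_{ba})_b,\qquad q_j=p_{\lceil(j+1)/2\rceil}+G_m^2 .
$$
By (\ref{doubling}), $k^2G_m^2\le\delta G_k$ for $k\le m$. Hence
\begin{equation}\label{qsum}
\sum_{j=0}^k(j+1)q_j\lesssim H_k,\qquad 1\le k\le m.
\end{equation}

\begin{lemma}\label{Lem-String}
Let $y$ be at level $l$, and let $l+j\le m$. Then
\begin{align}
\|T^{*j}y\|^2&=(1+O(\delta))\|y\|^2,\label{str1}\\
|T^{*j}y|_V^2&\lesssim(l\,p_{j+1}+G_m)\|y\|^2,\label{str2}\\
\|(Q^a)^{1/2}T^{*j}y\|^2&\lesssim q_j\|y\|^2\qquad\text{in case {\rm(S)}}.\label{str3}
\end{align}
\end{lemma}

\begin{proof}
On $\HH_m$ we have $|\ip{u}{Ru}|\le2mp_1\|u\|^2\le(2\delta/m)\|u\|^2$, which gives (\ref{str1}). In case (G), (\ref{str2}) follows because $|u|_V^2\le G_m\|u\|^2$ on $\HH_m$.

In case (S), let $E_j(u)=\sum_i\ip{\partial_iu}{\Phi^j(V_i)\partial_iu}$, so that $E_0(u)=|u|_V^2$. Note that $\|\Phi^j(V_i)\|\le2p_{j+1}$. Expand $E_j(T^*u)$ using $\partial_iT^*u=T^*\partial_iu+A_iu$. The two square terms are handled by Lemma \ref{Lem-Cross} and by $\sum_iA_i^2=I$, and the cross term has the form (\ref{cross}). For $u\in\HH_m$ this gives
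$$
E_j(T^*u)\le E_{j+1}(u)+2p_{j+1}\Big(\sum_i|\partial_iu|_V^2+\|u\|^2+2|u|_V^2\Big)\le E_{j+1}(u)+Cp_{j+1}\|u\|^2,
$$
since $m^2p_1\le1$. Iterating and using (\ref{str1}), we find $E_0(T^{*j}y)\le E_j(y)+CG_m\|y\|^2$. As $E_j(y)\le2lp_{j+1}\|y\|^2$, this proves (\ref{str2}).

Finally, $\ip{T^*u}{QT^*u}\le\ip{u}{\Phi(Q)u}+\|Q\|\,|u|_V^2$ for diagonal $Q$, and $\|\Phi^i(Q^a)\|\le p_{i+1}$. By (\ref{str2}), the left side of (\ref{str3}) is therefore at most
$$
\Big(p_{j+1}+C\sum_{i=0}^{j-1}p_{i+1}(mp_{j-i}+G_m)\Big)\|y\|^2 .
$$
It remains to note that $\sum_ip_{i+1}p_{j-i}\le2G_m\,p_{\lceil(j+1)/2\rceil}$ and $mG_m\le1$.
\end{proof}

Let $X_m$ be the compression of $X$ to $\HH_m$. Let $U_j$ be the Chebyshev polynomials defined by $U_j(2\cos t)=\sin((j+1)t)/\sin t$. They satisfy $xU_j=U_{j+1}+U_{j-1}$, and are orthonormal for the semicircle law $\msc$ on $[-2,2]$. We write $\nsc{\cdot}$ for the norm of $L^2(\msc)$. The Hardy inequality reads as follows.

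\begin{proposition}\label{Prop-Hardy}
Let $u\in\HH_m$ and $y=(1-T^*)u$. Then
\begin{equation}\label{hardy}
\|u_l\|^2\lesssim(l+1)\|y\|^2,\qquad|u|_V^2\lesssim\delta\|y\|^2,\qquad\|y\|^2\le2\ip{u}{(2-X)u}.
\end{equation}
Moreover $\|X_m\|\le2$, and $|U_j(X_m)u|_V\lesssim\sqrt\delta\,\|u\|$ for every $j$.
\end{proposition}

\begin{proof}
We have
\begin{equation}\label{duhamel}
u_l=\sum_{j=0}^lT^{*j}y_{l-j}.
\end{equation}
By Lemma \ref{Lem-String} and Cauchy-Schwarz, $\|u_l\|^2\lesssim(l+1)\|y\|^2$ and $|u_l|_V^2\lesssim mG_m\|y\|^2$. Summing the latter over $l\le m$ gives the second claim. Next,
\begin{equation}\label{factor}
(1-T)(1-T^*)=2-X+R,
\end{equation}
so $\ip{u}{(2-X)u}\ge\|y\|^2-|u|_V^2\ge\|y\|^2/2$ if $\delta_0$ is small.

The same holds for $-X$. Thus $\|X_m\|\le2$, and $|u|_V^2\lesssim\delta\ip{u}{(2\mp X_m)u}$ for either sign. For the last claim, split $u$ according to the sign of the spectrum of $X_m$, and use that $(2-|x|)U_j(x)^2\le2$ on $[-2,2]$.
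\end{proof}

Fix a constant unit vector $e\in\CC^d$, and set $\psi_j=T^{*j}e$ and $\psi_{-1}=0$. For a polynomial $f=\sum_jc_jU_j$, put
$$
\Delta(f)=f(X)e-\sum_jc_j\psi_j .
$$
Let $\mu$ be the expected empirical spectral measure of $X$.

\begin{proposition}\label{Prop-Iso}
If $\deg f\le m$, then $\|\Delta(f)\|\lesssim\delta\nsc{f}$. In particular,
\begin{equation}\label{iso}
\tfrac12\nsc{f}^2\le\int f^2\,d\mu\le2\nsc{f}^2 .
\end{equation}
\end{proposition}

\begin{proof}
Lemma \ref{Lem-Cross} gives
\begin{equation}\label{rec}
X\psi_j=\psi_{j+1}+\psi_{j-1}+R\psi_{j-1}.
\end{equation}
Comparing with the recurrence for $U_j$, we get $\Delta(U_j)=\sum_{i=0}^{j-2}U_{j-2-i}(X_m)R\psi_i$ for $j\le m$. Hence, for $\zeta\in\HH_m$,
$$
\ip{\zeta}{\Delta(f)}=\sum_{l=0}^{m-2}\Big\langle U_l(X_m)\zeta,\ R\sum_{i\ge0}c_{i+l+2}\psi_i\Big\rangle .
$$
The $\psi_i$ lie at distinct levels, and $|\psi_i|_V^2\lesssim G_m$ by (\ref{str2}). So each term is $\lesssim\sqrt\delta\,\|\zeta\|\sqrt{G_m}\,\nsc{f}$, by Proposition \ref{Prop-Hardy}. Since $m\sqrt{G_m}=\sqrt\delta$, the first claim follows. Together with (\ref{str1}) it gives $\|f(X)e\|^2=(1+O(\delta))\nsc{f}^2$. Averaging over a basis yields (\ref{iso}).
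\end{proof}

To localize at the edge we use the Dirichlet kernel
$$
D_k=\frac{U_k+U_{k-1}}{2k+1},\qquad D_k(2\cos t)=\frac{\sin((k+\frac12)t)}{(2k+1)\sin(t/2)} .
$$
On $[-2,2]$ we have $|D_k|\le1$ and $k^2(2-x)D_k^2\le1$. It follows that
\begin{equation}\label{dirichlet}
\int D_k^4\,d\msc\lesssim k^{-3},\qquad\nsc{D_k^4}^2+k^4\nsc{(2-x)D_k^4}^2\lesssim k^{-3}.
\end{equation}
All zeros of $D_k$ are real and less than $2-k^{-2}$. By convexity, for $x\ge2-k^{-2}$ we have $D_k(x)\ge1+k(k+1)(x-2)/6\gtrsim1+k^2|x-2|$.

\begin{lemma}\label{Lem-Mu}
If $0<\eps\le1$ and $m\ge C\eps^{-1/2}$, then
$$
\mu\big([2-\eps,\infty)\big)\gtrsim\eps^{3/2},\qquad\int_{2-\eps}^\infty\Big(1+\frac{|x-2|}{\eps}\Big)^4d\mu\lesssim\eps^{3/2}.
$$
Also, $\PP(\lmax(X)>2+k^{-2})\le2d\,e^{-m/k}$ for every $k\ge1$.
\end{lemma}

\begin{proof}
The second bound is (\ref{iso}) for $f=D_k^2$ with $k=\lfloor\eps^{-1/2}\rfloor$. For the first, take any $k\le m/8$. By (\ref{iso}) and the properties above,
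$$
\int D_k^8\,d\mu\gtrsim k^{-3},\qquad\int k^4(2-x)^2D_k^8\,d\mu\lesssim k^{-3},\qquad\int D_k^{16}\,d\mu\lesssim k^{-3}.
$$
So for a large numerical $A$, the interval $|x-2|\le A/k^2$ carries half of the first integral. By Cauchy-Schwarz its $\mu$-measure is $\gtrsim k^{-3}$. Now take $k=\lceil(A/\eps)^{1/2}\rceil$. The last claim follows from $\int U_m^2\,d\mu\le2$ and $U_m(2\cosh\tau)\ge e^{m\tau}$.
\end{proof}

The final estimate expresses the diffusive spreading of a column of $f(X)$.

\begin{proposition}\label{Prop-Diff}
In case {\rm(S)}, let $f=\sum_jc_jU_j$ have degree less than $m$. Then for all $a$ and $l$,
$$
\|(Q^a)^{1/2}(f(X)e)_l\|^2\lesssim c_l^2q_l+\delta^2\,m\log(2m)\,H_m\big(\nsc{(2-x)f}^2+m^{-4}\nsc{f}^2\big).
$$
\end{proposition}

\begin{proof}
We have $(f(X)e)_l=c_l\psi_l+\Delta(f)_l$, and (\ref{str3}) bounds the first part. Let $y=(1-T^*)\Delta(f)\in\HH_m$ and $\eta=\max_l\|y_l\|$. By (\ref{duhamel}), (\ref{str3}) and (\ref{qsum}),
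$$
\|(Q^a)^{1/2}\Delta(f)_l\|^2\lesssim\eta^2\Big(\sum_{j\le m}\sqrt{q_j}\Big)^2\lesssim\eta^2\log(2m)H_m .
$$
It remains to bound $\eta$. From (\ref{factor}) and (\ref{rec}),
$$
(1-T)y=\Delta\big((2-x)f\big)+Rw,\qquad w=\Delta(f)+\sum_jc_j\psi_{j-1}.
$$
By (\ref{hardy}) and (\ref{str2}), $|w|_V\lesssim\sqrt{\delta m}\,\eta+\sqrt{G_m}\nsc{f}$. Let $\zeta$ be a unit vector at level $l\le m$, and put $Z=\sum_{i=0}^{m-l}T^{*i}\zeta$. Then $\ip{\zeta}{y}=\ip{Z}{(1-T)y}$, while $\|Z\|^2\lesssim m$ and $|Z|_V^2\lesssim mG_m$ by Lemma \ref{Lem-String}. Using Proposition \ref{Prop-Iso}, we obtain
$$
\eta\lesssim\sqrt m\,\delta\nsc{(2-x)f}+\sqrt m\,G_m\nsc{f}+\delta\eta .
$$
The last term is absorbed on the left, and $G_m=\delta m^{-2}$.
\end{proof}

\section{Upper Bounds}

We use the following theorem of Paouris and Valettas \cite{PV}, a consequence of Ehrhard's inequality \cite{Eh}. If $F$ is a convex, square integrable function of a standard Gaussian vector, then
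\begin{equation}\label{PVineq}
\PP\big(F\le\EE F-t\sqrt{\Var F}\,\big)\le e^{-t^2/C},\qquad t>1,
\end{equation}
with $C$ numerical. We apply it to $F=\Tr\varphi(X)$, which is convex whenever $\varphi$ is. Since $\partial_iF=\Tr(A_i\varphi'(X))$, the Hermite expansion gives
\begin{equation}\label{var}
\Var F=\sum_{l\ge0}\frac1{l+1}\sum_i\EE\big|\Tr(A_iB_l)\big|^2,
\end{equation}
where $B_l$ is the component of $\varphi'(X)$ at level $l$. Dropping the factor $1/(l+1)$ would give the Poincar\'e inequality. The gain comes from the fact that functions supported near the edge live at levels of order $\eps^{-1/2}$.

\subsection{Arbitrary covariance}

\begin{proof}[Proof of Theorem \ref{Thm-General}]
We are in case (G). Let $k=\lceil\eps^{-1/2}\rceil$, and let $m$ be a large numerical multiple of $k$. Then $\delta=m^3v^2$, so $m$ is admissible when $\eps\ge Cn^{-2/3}$. Take $\varphi(x)=(x-2+\eps)_+^2$. Lemma \ref{Lem-Mu}, at scale $\eps/2$, gives $\EE F\gtrsim d\eps^{7/2}$.

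Let $u=\varphi'(X)e$ for a basis vector $e$. Cut it off by setting $\tilde u=\sum_l\chi_lu_l\in\HH_{2k}$, where $\chi_l=\min(1,(2-l/k)_+)$. Because $X$ is block tridiagonal,
\begin{align*}
\ip{\tilde u}{(2-X)\tilde u}&=\mathrm{Re}\Big\langle\sum_l\chi_l^2u_l,\,(2-X)u\Big\rangle+\sum_l(\chi_l-\chi_{l+1})^2\,\mathrm{Re}\ip{u_{l+1}}{T^*u_l}\\
&\lesssim k^{-2}\big(\|u\|^2+k^4\|(2-X)u\|^2\big).
\end{align*}
For $l\le k$, (\ref{hardy}) bounds $\|u_l\|^2/(l+1)$ by a constant times this quantity. The levels above $k$ contribute at most $\|u\|^2/k$. Hence
$$
\sum_l\frac{\|u_l\|^2}{l+1}\lesssim k^{-1}\big(\|u\|^2+k^4\|(2-X)u\|^2\big).
$$
Now $\sum_i|\Tr(A_iB)|^2\le v^2\|B\|_{\rm HS}^2$. Summing over $e$ and using (\ref{var}) and Lemma \ref{Lem-Mu}, we get
$$
\Var F\lesssim\frac{v^2d}{k}\int\varphi'(x)^2\big(1+k^4(2-x)^2\big)\,d\mu\lesssim v^2d\eps^4 .
$$
Thus $(\EE F)^2/\Var F\gtrsim dn\eps^3$, which is large because $d\ge n$. Since $F=0$ on the event $\lmax(X)\le2-\eps$, the theorem follows from (\ref{PVineq}).
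\end{proof}

\subsection{Variance profiles}

\begin{proof}[Proof of Theorem \ref{Thm-Upper}]
We are in case (S). Write $L=\log d$. Since $G_k\ge k/d$, the hypothesis forces $d$ to be large and $k\le d$. Moreover, by (\ref{doubling}),
\begin{equation}\label{large}
d\eps^2/H_k\ge d\eps^2/(kG_k)\gtrsim d\eps^{3/2},
\end{equation}
and the right side is as large as we wish if $C$ is large.

\medskip
\emph{Step 1: the test function.} With $h=\eps/(40L)$ and $x_0=2-\eps/2$, let
$$
\varphi(x)=h\log\big(1+e^{(x-x_0)/h}\big).
$$
This function is convex and dominates $(x-x_0)_+$. We have $0\le\varphi'\le1$, and both $\varphi$ and $\varphi'$ are at most $d^{-20}$ on $(-\infty,2-\eps]$.

The logistic function $\varphi'(z)$ is bounded by a numerical constant wherever $|\mathrm{Re}\,z-x_0|\ge h$ or $|\mathrm{Im}\,z|\le h$. Let $\gamma=h/(4\sqrt\eps)$, and let $z=2\cos(t+i\tau)$ with $t$ real and $|\tau|\le\gamma$. If $|\mathrm{Re}\,z-x_0|<h$, then $\cos t\ge1-\eps$, and so $|\mathrm{Im}\,z|\le h$. Hence $\varphi'(2\cos t)$ is analytic and bounded in the strip of half-width $\gamma$, and
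$$
\varphi'(2\cos t)=\sum_j\alpha_j\cos jt,\qquad|\alpha_j|\lesssim e^{-\gamma j}.
$$

Let $f$ be the polynomial obtained by truncating this series at $m'=\lceil60L/\gamma\rceil$, and put $m=2m'$. Then $m\asymp kL^2$. By (\ref{doubling}), $\delta\lesssim L^6G_k/\eps$, so the hypothesis makes $m$ admissible, with $\delta\le L^{-4}$.

For $|x|\le2\cosh(\gamma/2)$, summing the tail of the series gives $|\varphi'-f|\lesssim\gamma^{-1}e^{-\gamma m'/2}$. For $|x|=2\cosh\tau$ with $\tau>\gamma/2$,
$$
|\varphi'-f|\lesssim\gamma^{-1}e^{m'\tau}\le\gamma^{-1}e^{-\gamma m'/2}|U_m(x)|.
$$
By (\ref{iso}), it follows that $\int(\varphi'-f)^2d\mu\lesssim d^{-40}$. We also have $|f|\le\mathbf 1_{[2-\eps,2]}+Cd^{-20}$ on $[-2,2]$. Writing $f=\sum_lc_lU_l$ and using $|U_l|\le l+1$ there, we conclude that
\begin{equation}\label{coef}
|c_l|\lesssim(l+1)k^{-3},\qquad\nsc{f}^2\lesssim k^{-3},\qquad\nsc{(2-x)f}^2\lesssim k^{-7}.
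\end{equation}

\medskip
\emph{Step 2: the variance.} In case (S),
$$
\sum_i|\Tr(A_iB)|^2\le2\sum_{a,b}S_{ab}|B_{ab}|^2=2\sum_a|(Q^a)^{1/2}Be_a|^2,
$$
where $(e_a)$ is the standard basis. Insert this in (\ref{var}), replace $\varphi'$ by $f$, and apply Proposition \ref{Prop-Diff}. This yields
$$
\frac1d\Var F\lesssim\sum_{l\le m}\frac{c_l^2q_l}{l+1}+\delta^2mL^2H_mk^{-7}+d^{-40}.
$$
By (\ref{coef}) and (\ref{qsum}), the terms with $l\le k$ contribute $\lesssim k^{-6}H_k$. Those with $l>k$ contribute $\lesssim k^{-4}q_k\lesssim k^{-6}H_k$. By (\ref{doubling}), the middle term is $\lesssim\delta^2L^8k^{-6}H_k\le k^{-6}H_k$. As $H_k\ge1/d$, we arrive at
$$
\Var F\lesssim d\eps^3H_k.
$$

On the other hand, $\EE F\gtrsim d\eps^{5/2}$ by Lemma \ref{Lem-Mu} at scale $\eps/4$. On the event $\lmax(X)\le2-\eps$ we have $F\le d^{-19}\le\EE F/2$. Since $(\EE F)^2/\Var F\gtrsim d\eps^2/H_k$, which is large by (\ref{large}), inequality (\ref{PVineq}) completes the proof.
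\end{proof}

\section{Lower Bounds}

For the GUE one could lower the edge by subtracting from $X$ a positive function of $X$ concentrated near $2$. A band matrix cannot be shifted in this way, since the shift must vanish wherever $S$ does. We therefore take the entrywise product of such a function with $K$. The product is an average of conjugates by characters, and slowly varying characters hardly affect the top of the spectrum. The next proposition makes this precise.

\begin{proposition}\label{Prop-Two}
There are numerical constants $\eta_0,c_0\in(0,1)$ and $C_0$ with the following property. Let $X$ and $\tilde X$ be series of type {\rm(S)}, in the same variables and with the same $S$ and attachments. Let $1\le r\le k$, and suppose that $\EE\tilde XX=\rho I$ with $1-\eta_0/r\le\rho\le1$. If $m=\lceil C_0k\log d\rceil$ is admissible, then
$$
Y=X-k^{-2}D_r(\tilde X)^4
$$
satisfies $\PP(\lmax(Y)>2-c_0k^{-2})\lesssim d^{-10}$.
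\end{proposition}

\begin{proof}
Let $M=\lfloor m/2\rfloor$, so that $M+4k\le m$ if $C_0$ is large. Note that $k\le d$, by admissibility. The results of Section 2 apply to both $X$ and $\tilde X$, with the same seminorm $|\cdot|_V$.

\medskip
\emph{Step 1: a gap on $\HH_M$.} We claim that, for a numerical $c_0>0$ and all unit vectors $u\in\HH_M$,
\begin{equation}\label{gap}
\ip{u}{(2-Y)u}\ge2c_0k^{-2}.
\end{equation}
Let $y=(1-T^*)u$. If $\|y\|\ge\eta_0/k$, this follows from (\ref{hardy}). So assume that $\|y\|<\eta_0/k$. By Lemma \ref{Lem-Cross}, $\tilde TT^*=\rho+R'$, where $\|R'u\|\le(2mp_1)^{1/2}|u|_V\lesssim\|y\|$. Therefore
$$
\tilde Tu-u=\tilde Ty+(\rho-1)u+R'u
$$
has norm $\lesssim\eta_0/r$. In particular $\|\tilde T^iu-u\|\lesssim\eta_0$ for $i\le r$.

Put $\sigma_j=\sum_{i=0}^j\tilde T^{*i}u$ and $\sigma_{-1}=0$. For $j\le r$ we then have $|\ip{u}{\sigma_j}-(j+1)|\lesssim\eta_0r$. Since $(1-\tilde T^*)\sigma_j=u-\tilde T^{*(j+1)}u$, (\ref{hardy}) also gives $|\sigma_j|_V\lesssim\sqrt\delta$. Writing $\tilde T\tilde T^*=1+\tilde R$, we have
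$$
\tilde X\sigma_j=\sigma_{j+1}+\sigma_{j-1}+(\tilde Tu-u)+\tilde R\sigma_{j-1},
$$
and hence
$$
U_j(\tilde X)u-\sigma_j=\sum_{i<j}U_{j-1-i}(\tilde X_m)\big[(\tilde Tu-u)+\tilde R\sigma_{i-1}\big].
$$
Take the inner product with $u$. By Proposition \ref{Prop-Hardy}, $\|U_l(\tilde X_m)\|\le l+1$ and $|U_l(\tilde X_m)u|_V\lesssim\sqrt\delta$. So the right side contributes $\lesssim(\eta_0+\delta)r$. It follows that
$$
\ip{u}{D_r(\tilde X)u}\ge1-C(\eta_0+\delta)\ge1/2
$$
when $\eta_0$ and $\delta_0$ are small. By Jensen's inequality, $\ip{u}{D_r(\tilde X)^4u}\ge1/16$. As $\ip{u}{(2-X)u}\ge0$, this proves (\ref{gap}).

\medskip
\emph{Step 2: decay across levels.} We use the argument of Combes and Thomas \cite{CT}. Let $\NN$ be multiplication by $l$ at level $l$. Let $Y_M$ and $B$ be the compressions to $\HH_M$ of $Y$ and $D_r(\tilde X)^4$. On $\HH_M$ the operator $D_r(\tilde X)^4$ agrees with $D_r(\tilde X_m)^4$, so $\|B\|\le1$ and $\|Yw\|\le3\|w\|$ for $w\in\HH_M$.

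The function $t\mapsto e^{it\NN}Be^{-it\NN}$ is a trigonometric polynomial of degree at most $4k$. Bernstein's inequality and Taylor's formula give
$$
\|e^{\gamma\NN}Be^{-\gamma\NN}-B\|\le e^{4k\gamma}-1.
$$
The self-adjoint part of $e^{\gamma\NN}X_Me^{-\gamma\NN}$ is $(\cosh\gamma)X_M$. Take for $\gamma$ a small numerical multiple of $1/k$. Then by (\ref{gap}), for every $x\ge2-c_0k^{-2}$, the self-adjoint part of $x-e^{\gamma\NN}Y_Me^{-\gamma\NN}$ is at least $c_0k^{-2}/2$.

Consequently $w=(x-Y_M)^{-1}e_a$ satisfies $\|e^{\gamma\NN}w\|\lesssim k^2$. The difference $(x-Y)w-e_a$ involves only the levels of $w$ above $M-4k$. Its norm is therefore $\lesssim k^2e^{-\gamma(M-4k)}\le k^2d^{-20}$, if $C_0$ is large.

\medskip
\emph{Step 3: conclusion.} Assembling these columns, we obtain random matrices $\Gamma$ and $\mathcal E$ with
$$
(x-Y)\Gamma=I+\mathcal E,\qquad\EE\|\Gamma\|_{\rm HS}^2\lesssim d^5,\qquad\EE\|\mathcal E\|_{\rm HS}^2\lesssim d^{-35}.
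$$
If $Y$ has an eigenvalue within $d^{-20}$ of $x$, multiplying on the left by the eigenvector shows that $1\le d^{-20}\|\Gamma\|_{\rm HS}+\|\mathcal E\|_{\rm HS}$. This has probability $\lesssim d^{-35}$. A union bound over $O(d^{20})$ values of $x$ excludes eigenvalues in $[2-c_0k^{-2},3]$, except with probability $\lesssim d^{-15}$. Finally $Y\le X$, and Lemma \ref{Lem-Mu} gives $\PP(\lmax(X)>3)\lesssim d^{-10}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm-Lower}]
Constants may now depend on $\kappa$. Again let $L=\log d$, and recall that $d$ is large. We change the meaning of $k$ to $k=\lfloor(c_0/\eps)^{1/2}\rfloor$. By (\ref{doubling}), this alters $G_k$ and $H_k$ only by bounded factors. The hypothesis makes $m=\lceil C_0kL\rceil$ admissible, with $\delta\le1/L$. In view of (\ref{large}), it suffices to show that
\begin{equation}\label{goal}
\PP\big(\lmax(X)\le2-c_0k^{-2}\big)\ge\tfrac14\exp\big(-Cdk^{-4}/H_k\big).
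\end{equation}

\medskip
\emph{Step 1: slow modes.} For a character $\theta$, let $\hat s(\theta)=\sum_as(a)\theta(a)$ and $J_\theta=\diag(\theta(a))$. Put $\eta=\min(\eta_0,1/\kappa)$. For $r=1,2,4,\dots$ with $r\le k$, set
$$
\Theta_r=\big\{\theta:\ \hat s(\theta)\ge1-\eta/(2r)\big\},\qquad\nu_r=r^2|\Theta_r|/d .
$$
Each $\Theta_r$ contains the trivial character. Let also $\nu_0=p_1$ and $\Lambda=\nu_0+\sum_r\nu_r$. We claim that
\begin{equation}\label{modes}
H_k\lesssim\Lambda .
\end{equation}
Indeed, $p_j\le d^{-1}\sum_\theta|\hat s(\theta)|^j$. Since $s\ge K/\kappa$ and $\hat K\ge0$, we have $\hat s\ge-1+1/\kappa$. So the characters outside $\Theta_1$ have $|\hat s|\le1-\eta/2$, and they contribute $\lesssim d^{-1}\sum_\theta\hat s(\theta)^2\le p_1$ to $\sum_{j=2}^kjp_j$. Any other character contributes $\lesssim r^2/d$, where $r\le k$ is the largest dyadic integer with $\theta\in\Theta_r$. This proves (\ref{modes}).

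On $\Theta_r$ we have $1-\hat K\le\kappa(1-\hat s)\le1/2$. Let $K\circ B$ denote the matrix $(K(a-b)B_{ab})$. By Fourier inversion, for every $B\ge0$,
\begin{equation}\label{schur}
K\circ B=\frac1d\sum_\theta\hat K(\theta)J_\theta BJ_\theta^*\ \ge\ \frac1{2d}\sum_{\theta\in\Theta_r}J_\theta BJ_\theta^* .
\end{equation}

\medskip
\emph{Step 2: the shifts.} Realize $X$ as the value at time $1$ of a matrix Brownian motion $X(t)$. Let $t_r=1-\eta/(2r)$ and $X^{(r)}=X(t_r)/\sqrt{t_r}$, which has the law of $X$. Define
$$
Z_0=\frac{2\nu_0}{\Lambda k^2}\,I,\qquad Z_r=\frac{2r^2}{\Lambda k^2}\;K\circ D_r(X^{(r)})^4 .
$$
For $\theta\in\Theta_r$, the matrix $\tilde X_{r,\theta}=J_\theta X^{(r)}J_\theta^*$ is a series of type (S). It satisfies $\EE\tilde X_{r,\theta}X=\sqrt{t_r}\,\hat s(\theta)I$, with $\sqrt{t_r}\,\hat s(\theta)\ge1-\eta/r$. By (\ref{schur}),
$$
X-Z_0-\sum_rZ_r\ \le\ \frac{\nu_0}\Lambda\big(X-2k^{-2}I\big)+\sum_r\frac{\nu_r}{\Lambda|\Theta_r|}\sum_{\theta\in\Theta_r}\big(X-k^{-2}D_r(\tilde X_{r,\theta})^4\big).
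$$
The right side is a convex combination of $O(dL)$ matrices. Apply Lemma \ref{Lem-Mu} to the first and Proposition \ref{Prop-Two} to the others. A union bound gives
\begin{equation}\label{shifted}
\PP\Big(\lmax\Big(X-Z_0-\sum_rZ_r\Big)\le2-c_0k^{-2}\Big)\ge\frac12 .
\end{equation}

\medskip
\emph{Step 3: their cost.} Split $X$ into its increments between the times $0,t_1,t_2,t_4,\dots,1$. Subtract $Z_0$ from the first increment, whose duration is at least $1/2$. Subtract $Z_r$ from the increment that starts at $t_r$, whose duration is at least $\eta/(4r)$. Each shift depends only on earlier increments. It is Hermitian, it is real if $X$ is, and it vanishes where $S$ does. Let $\mathcal D$ be the relative entropy of the shifted increments with respect to the original ones. By the Cameron-Martin formula and the chain rule,
$$
\mathcal D\lesssim\sum_a\frac{(Z_0)_{aa}^2}{s(0)}+\sum_rr\,\EE\sum_{a,b}\frac{|(Z_r)_{ab}|^2}{S_{ab}},
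$$
where the terms with $S_{ab}=0$ are omitted. Since $p_1\le\kappa s(0)$ and $K\le\kappa s$, this gives
$$
\mathcal D\lesssim\frac1{\Lambda^2k^4}\Big(dp_1+\sum_rr^5\,\EE\sum_{a,b}S_{ab}\big|(D_r(X)^4)_{ab}\big|^2\Big).
$$

Apply Proposition \ref{Prop-Diff} to $f=D_r^4$, with $4r+1$ in the role of $m$. By (\ref{dirichlet}), the bounds (\ref{coef}) hold with $r$ in place of $k$. Summing over levels and columns, we get
$$
\frac{r^5}d\,\EE\sum_{a,b}S_{ab}\big|(D_r(X)^4)_{ab}\big|^2\lesssim\frac1r\sum_{l\le4r}(l+1)^2q_l+\delta^2LH_k .
$$
Here we may take $q_l$ to be defined with the present $m$, as this only increases it. Summing over dyadic $r$ turns the right side into
$$
O\Big(\sum_{l\le4k}(l+1)q_l+\delta^2L^2H_k\Big)=O(H_k),
$$
by (\ref{qsum}). Together with (\ref{modes}), this shows that $\mathcal D\lesssim dk^{-4}/H_k$.

If an event has probability at least $1/2$ under a law of relative entropy $\mathcal D$, then by the entropy inequality its original probability is at least $\frac14e^{-2\mathcal D}$. Thus (\ref{shifted}) implies (\ref{goal}).
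\end{proof}

\section{Band Matrices}

\begin{proof}[Proof of Corollary \ref{Cor-Band}]
Let $K$ be the law of the difference of two independent uniform points of $\{0,\dots,W\}^D$. It is positive definite and $K\le2^Ds$. Hence $s$ is $2^D$-regular, and Theorems \ref{Thm-Upper} and \ref{Thm-Lower} both apply.

The walk with step $s$ is a product of $D$ one-dimensional walks. For each of these, the largest probability after $j$ steps is of order $\max(\ell^{-1},W^{-1}j^{-1/2})$. The lower bound comes from Chebyshev's inequality. The upper bound is clear for $j=1$. For $j\ge2$ it follows by Fourier inversion, since the characteristic function of one step has modulus at most $(1+W^2t^2/C)^{-1/2}$ for $|t|\le\pi$. Therefore $p_j\asymp d^{-1}+W^{-D}j^{-D/2}$, and
$$
G_k\asymp\frac kd+\frac1{W^D}\sum_{j\le k}j^{-D/2},\qquad H_k\asymp\frac{k^2}d+\frac1{W^D}\sum_{j\le k}j^{1-D/2}.
$$
With $k=\lceil\eps^{-1/2}\rceil$, the first relation shows that $\eps\ge C(\log d)^{11}\eps_*$ implies the lower restriction on $\eps$ in both theorems. The second gives $d\eps^2/H_k\asymp\min(d^2\eps^3,dW^D\omega_D(\eps))$.
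\end{proof}

\end{document}
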